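\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}

\title{Maximal Minkowski sums of polytopes with given numbers of facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many faces a Minkowski sum of $d$-polytopes can have when the
numbers of facets of the summands are given. This was understood only for
$d\le3$. We find the exact maximum number of vertices of a sum of two
polytopes in every odd dimension. The natural analogue of this formula
fails in dimension four, but in high dimension it is nearly correct for
two and three summands with many facets. We also find the order of
magnitude of the maximum for every dimension, every face dimension and
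every number of summands.
\end{abstract}

\section{Introduction}

The size of a Minkowski sum of polytopes governs the cost of computations
in motion planning and in polynomial algebra \cite{GS}. The basic
combinatorial question is how large the number $f_k$ of its
$k$-dimensional faces can be, given the size of the summands. Fukuda and
Weibel \cite{FW10} reduced this question to summands \emph{relatively in
general position}. This means that every facet $F_1+\cdots+F_r$ of the sum
has dimension $\dim F_1+\cdots+\dim F_r$.

If the summands are given by their vertices, the answer is known. After
work on special cases \cite{FW07,KT,KKT}, Adiprasito and Sanyal \cite{AS}
proved a complete upper bound theorem. If the summands are given by their
facets, tight bounds were known only up to dimension three
\cite{Weibel,FHW}. The case $d\ge4$ was posed as an open problem by
Karavelas and Tzanaki \cite[Section~6]{KT}; see also \cite{KKT}. It is the
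subject of this paper.

For $m_1,\ldots,m_r>d$, let $M^d_k(m_1,\ldots,m_r)$ be the maximum of
$f_k(P_1+\cdots+P_r)$ over all $d$-polytopes $P_i\subset\R^d$ with at most
$m_i$ facets. For one summand, McMullen's Upper Bound Theorem
\cite{McMullen} says that the maximum is attained by the duals of
simplicial neighborly polytopes. In particular,
$$
M^d_0(m)=\binom{m-\lceil d/2\rceil}{\lfloor d/2\rfloor}
+\binom{m-\lfloor d/2\rfloor-1}{\lceil d/2\rceil-1}.
$$
A vertex of a sum is a sum of vertices, so $M^d_0(m_1,\ldots,m_r)$ is at
most $\prod_i M^d_0(m_i)$. We call this the \emph{product bound}. To attain
it, every summand must be extremal for McMullen's theorem, and at the same
time every choice of vertices must add up to a vertex. Our main theorem
shows that these two requirements are compatible.

\begin{thm}\label{main}
Let $2\le d_i\le d$ and $m_i>d_i$ for $i=1,\ldots,r$, and suppose that
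$\sum_i\lfloor d_i/2\rfloor\le d-1$. Then there are $d_i$-polytopes
$P_i\subset\R^d$ with $m_i$ facets such that
$$
f_0(P_1+\cdots+P_r)=M^{d_1}_0(m_1)\cdots M^{d_r}_0(m_r).
$$
\end{thm}

Two full-dimensional summands satisfy the hypothesis whenever $d$ is odd.

\begin{cor}\label{odd}
For $d=2n+1\ge3$ and all $m_1,m_2>d$,
$$
M^d_0(m_1,m_2)=4\binom{m_1-n-1}{n}\binom{m_2-n-1}{n}.
$$
\end{cor}

For polygons, Theorem~\ref{main} is due to Fukuda and Weibel \cite{FW07}.
For $d=3$, Corollary~\ref{odd} is due to Weibel \cite{Weibel}. The new
ingredient is a family of extremal polytopes which keep all their vertices
in a projection to about half their dimension.

\begin{thm}\label{flatthm}
For all $m>d\ge2$ there is a simple $d$-polytope $P$ with $m$ facets and
$M^d_0(m)$ vertices, and an affine subspace of dimension
$\lfloor d/2\rfloor$ that meets the open normal cone of every vertex of
$P$. In particular, a projection of $P$ to dimension $\lfloor d/2\rfloor+1$
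has $M^d_0(m)$ vertices.
\end{thm}

The product bound is not always attained in even dimension. For $d=4$ and
$m_1=m_2=6$, this follows from Sanyal's obstruction for products of
triangles \cite{Sanyal}. We show that the failure persists for all large
numbers of facets.

\begin{thm}\label{four}
If $m_1,m_2\ge9$, then $M^4_0(m_1,m_2)<M^4_0(m_1)M^4_0(m_2)$.
\end{thm}

In high dimension, any such loss is exponentially small, even with a third
summand.

\begin{thm}\label{three}
There are absolute constants $C,\gamma>0$ such that, for $r\le3$ and all
$m_i$ sufficiently large in terms of $d$,
$$
M^d_0(m_1,\ldots,m_r)\ge(1-Ce^{-\gamma d})\prod_{i=1}^r M^d_0(m_i).
$$
\end{thm}

For faces of higher dimension we obtain the exact maximum when the
summands have few facets, and its order of magnitude in all cases.

\begin{thm}\label{few}
If $2\sum_i(m_i-d+k)\le d-1$, then
$$
M^d_k(m_1,\ldots,m_r)=\sum_{k_1+\cdots+k_r=k}\ \prod_{i=1}^r M^d_{k_i}(m_i).
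$$
\end{thm}

\begin{thm}\label{order}
Let $d\ge3$, $r\ge2$, $0\le k\le d-1$ and $s=\min(r,d-1)$. Then
$$
M^d_k(m_1,\ldots,m_r)=\Theta\Biggl(\,
\sum_{\substack{I\subseteq\{1,\ldots,r\}\\|I|=s}}\ \prod_{i\in I}
m_i^{\lfloor d/2\rfloor}\Biggr),
$$
with constants that depend only on $d$.
\end{thm}

Thus a sum of two polytopes with $m$ facets each can have on the order of
$m^{2\lfloor d/2\rfloor}$ facets. Theorem~\ref{order} is the easiest of
these results. It combines the large planar shadows of Amenta and Ziegler
\cite{AZ} with the grid construction of \cite{FW07}. We do not determine
the exact maximum in general. In particular, $M^4_0(m_1,m_2)$ remains
unknown.

\section{Normal cones}

For a nonempty face $F$ of a polytope $P\subset\R^d$, let $\N(F;P)$ consist
of the vectors $u$ for which $F$ is the set of maximizers of
$\langle u,\cdot\rangle$ on $P$. It is a relatively open cone of dimension
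$d-\dim F$. The normal cones of a Minkowski sum are the nonempty
intersections of one normal cone from each summand.

We use the semicontinuity theorem of Eggleston, Gr\"unbaum and Klee
\cite{EGK}: every polytope $P'$ sufficiently close to $P$ in the Hausdorff
metric has $f_k(P')\ge f_k(P)$ for all $k$.

Let $\varphi:\R^c\to\R^d$ be an affine map. The nonempty sets
$\varphi^{-1}(\N(F;P))$ partition $\R^c$ into relatively open polyhedra,
which we call \emph{cells}. Let $\nu_k(P,\varphi)$ be the number of cells
of dimension $c-k$. The following lemma is a general form of the
construction used for polygons in \cite{FW07}.

\begin{lem}\label{assemble}
Let $P_i\subset\R^{d_i}$ be polytopes with $d_i\le d$, and let
$\varphi_i:\R^{c_i}\to\R^{d_i}$ be affine maps with
$c_1+\cdots+c_r\le d-1$. Then there are affinely isomorphic copies
$P_i'\subset\R^d$ of the $P_i$ such that, for all $k$,
$$
f_k(P_1'+\cdots+P_r')\ge\sum_{k_1+\cdots+k_r=k}\ \prod_{i=1}^r
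\nu_{k_i}(P_i,\varphi_i).
$$
\end{lem}
\begin{proof}
Write $\R^d=\R\times\R^{c_1}\times\cdots\times\R^{c_r}\times\R^{c'}$, and
let $L_i:\R^d\to\R^{d_i}$ be the linear map with
$L_i(1,y_1,\ldots,y_r,y')=\varphi_i(y_i)$. The normal cones of $L_i^TP_i$
are the nonempty preimages under $L_i$ of those of $P_i$. Hence the normal
cones of $\sum_iL_i^TP_i$ cut the hyperplane $\{1\}\times\R^{d-1}$ into
products of cells and $\R^{c'}$. A product of codimension $k$ is the trace
of the normal cone of a $k$-face. This proves the inequality for
$\sum_iL_i^TP_i$. Now replace the $L_i^T$ by nearby injective maps and use
semicontinuity.
\end{proof}

\section{Sign matrices}

We build the summands from matrices whose minors have prescribed signs.
These matrices realize the unions of rank one oriented matroids of Lawrence
and Weinberg \cite{LW}. Reading their properties from paths through the
array of signs goes back to Ram\'{\i}rez Alfons\'{\i}n \cite{RA}. The
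neighborly polytopes that we get are of the kind produced by Padrol's Gale
sewing \cite{Padrol}. Our task is to choose signs that also control a
projection.

Let $m>d$. Choose signs $\varepsilon_{l,j}=\pm1$ for $0\le l\le d$ and
$1\le j\le m$, with $\varepsilon_{0,j}=1$. Let $A$ be the matrix with
entries $\varepsilon_{l,j}t^{lj}$, and let $a_1,\ldots,a_m$ be its columns.
In the minor with rows $l_1<\cdots<l_s$ and columns $j_1<\cdots<j_s$, the
diagonal term has strictly the highest degree in $t$, by the rearrangement
inequality. We fix $t$ so large that every such minor has sign
\begin{equation}\label{minor}
\varepsilon_{l_1,j_1}\cdots\varepsilon_{l_s,j_s}.
\end{equation}
The columns are then points in general position in $\{1\}\times\R^d$. Their
convex hull $S$ is a simplicial $d$-polytope. We identify its faces with
sets of column indices.

\begin{lem}\label{facet}
Let $\sigma=\{j_1<\cdots<j_d\}$, and put $j_0=0$ and $j_{d+1}=m+1$. Then
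$\sigma$ is a facet of $S$ if and only if
\begin{equation}\label{side}
\varepsilon_{l,j}\prod_{s=1}^l
\bigl(-\varepsilon_{s-1,j_s}\varepsilon_{s,j_s}\bigr)
\end{equation}
has the same value for all $l,j$ with $0\le l\le d$ and $j_l<j<j_{l+1}$.
\end{lem}
\begin{proof}
Sort the columns of $\det(a_j,a_{j_1},\ldots,a_{j_d})$ and apply
\eqref{minor}. The sign of this determinant is \eqref{side} multiplied by
$\prod_{s=1}^d\varepsilon_{s,j_s}$, a factor independent of $j$.
\end{proof}

In the same way, Cramer's rule shows that the submatrix with rows
$l_1<\cdots<l_q$ and columns $p_0<\cdots<p_q$ has rank $q$, and that its
kernel is spanned by a vector $(\lambda_0,\ldots,\lambda_q)$ with
\begin{equation}\label{kernel}
\operatorname{sign}(\lambda_{i-1}\lambda_i)
=-\varepsilon_{l_i,p_{i-1}}\varepsilon_{l_i,p_i}\qquad(1\le i\le q).
\end{equation}
We say that a set $\sigma$ of columns \emph{alternates} on the rows
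$l_1<\cdots<l_q$ if it contains $p_0<\cdots<p_q$ such that
$\varepsilon_{l_i,p_{i-1}}\ne\varepsilon_{l_i,p_i}$ for all $i$. By
\eqref{kernel}, the restrictions of its columns to these rows then
positively span $\R^q$. Positive spanning is the usual criterion for a face
to survive a projection \cite{Ziegler}. We need the following version.

\begin{lem}\label{flat}
Let $1\le c\le d-1$, and fix $q=d-1-c$ rows of $A$. There are a
$d$-polytope $P$ combinatorially dual to $S$ and an affine map
$\varphi:\R^c\to\R^d$ such that, for every $k<c$, the number
$\nu_k(P,\varphi)$ is at least the number of faces of $S$ that have $d-k$
vertices and alternate on these rows.
\end{lem}
\begin{proof}
Let $\Sigma$ be the family of alternating proper faces with at least $q+2$
vertices. We may assume it is nonempty. Let $K$ be the pointed cone
generated by the columns. Let $E\subseteq\R^{d+1}$ be the subspace, of
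dimension $c+2$, on which the $q$ chosen coordinates vanish.

For $\sigma\in\Sigma$, every vector can be moved into $E$ by adding a
nonnegative combination of the columns in $\sigma$. Thus $E$ meets the
interior of $K$, and it contains a point $b_\sigma$ of the relatively open
cone $K_\sigma$ spanned by these columns. Moreover,
$$
\dim(E\cap K_\sigma)=|\sigma|-q\ge2.
$$
So no $b_\sigma$ lies on an extreme ray of $E\cap K$, and the $b_\sigma$
generate a proper closed subcone $B$ of $E\cap K$. Choose
$h\in E\cap\operatorname{int}K$ outside $B$. Some linear functional is
negative at $h$ and nonnegative on $B$. Adding a positive multiple of the
coordinate of row $0$, we get a functional $\psi$ with $\psi(h)=0$ and
$\psi(b_\sigma)>0$ for all $\sigma\in\Sigma$.

Now put
$$
P=\{x:\langle h,x\rangle=-1,\ \langle a_j,x\rangle\le0\text{ for all }j\},
$$
and translate $P$ into $h^\perp\cong\R^d$. It is a polytope dual to $S$.
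Let $\pi$ be the orthogonal projection onto $h^\perp$. The face dual to
$\sigma$ has normal cone $\pi(K_\sigma)$. The affine space
$E_1=E\cap\{\psi=1\}$ has dimension $c+1$ and is invariant under
translation along $h$. Let $\varphi$ parametrize $\pi(E_1)$. Then
$\pi(E_1)\cap\pi(K_\sigma)=\pi(E_1\cap K_\sigma)$ is nonempty. Since $\pi$
is injective on the span of $K_\sigma$, this set has dimension
$|\sigma|-q-1$, which is $c-k$ when $|\sigma|=d-k$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

From now on, $n=\lfloor d/2\rfloor$. For integers $i,j$, define
$$
X_i(j)=(-1)^{\lfloor(i+j)/2\rfloor}.
$$
The sequence $X_i$ consists of \emph{runs} of two equal signs, and
$$
X_{i+1}(j)=X_i(j+1),\qquad X_i(j+2)=-X_i(j),\qquad X_1(1)=X_1(2).
$$
We use the signs
\begin{equation}\label{signs}
\varepsilon_{2i,j}=1,\qquad\varepsilon_{2i-1,j}=X_i(j).
\end{equation}
The even rows will make $S$ neighborly, and the odd rows will provide the
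projection.

\begin{lem}\label{neighborly}
With the signs \eqref{signs}, $S$ is neighborly and has $m$ vertices.
\end{lem}
\begin{proof}
Every minimal affine dependence involves $d+2$ columns. Apply
\eqref{kernel} to them, using all $d+1$ rows. Row $2i$ shows that
$\lambda_{2i}$ and $\lambda_{2i+1}$ have opposite signs, for $0\le i\le n$.
So both parts of every Radon partition have at least $n+1$ points.
Equivalently, every set of at most $n$ columns is the vertex set of a face.
\end{proof}

For these signs, Lemma~\ref{facet} reads as follows. The set
$\{j_1<\cdots<j_d\}$ is a facet if and only if there is $\eta_0=\pm1$ such
that the signs
$$
\eta_i=\eta_{i-1}X_i(j_{2i-1})X_i(j_{2i})\qquad(1\le i\le n)
$$
satisfy two conditions:
\begin{itemize}
\item[(a)] if $0\le2i\le d$ and $\eta_i=-1$, then $j_{2i+1}=j_{2i}+1$;
\item[(b)] if $1\le2i-1\le d$ and $j_{2i-1}<j<j_{2i}$, then
$X_i(j)=-\eta_{i-1}X_i(j_{2i-1})$.
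\end{itemize}
Here $\eta_0$ is the common value of \eqref{side}. Condition (a) is the
case $l=2i$, and condition (b) is the case $l=2i-1$.

\begin{lem}\label{alternate}
Let $q=d-1-n$. With the signs \eqref{signs}, every facet of $S$ alternates
on the rows $3,5,\ldots,2q+1$.
\end{lem}
\begin{proof}
Note that $2q+1\le d$, and that row $2i+1$ carries $X_{i+1}$. There is
nothing to prove if $q=0$. Given a facet $\sigma=\{j_1<\cdots<j_d\}$, we
find elements
\begin{equation}\label{chain}
u_1<v_1\le u_2<v_2\le\cdots\le u_q<v_q
\end{equation}
of $\sigma$ with $X_{i+1}(u_i)\ne X_{i+1}(v_i)$. This suffices. Indeed, put
$p_0=u_1$, and let $p_i$ be the one of $u_i,v_i$ at which $X_{i+1}$ differs
from $X_{i+1}(p_{i-1})$. Since $p_{i-1}\le u_i$, we have $p_{i-1}<p_i$.

Fix $i\le q$, and write $a=j_{2i-1}$ and $b=j_{2i}$. By (b), $X_i$ is
constant strictly between $a$ and $b$. Hence $b-a\le3$.
\begin{itemize}
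\item If $b=a+3$, then $\{a+1,a+2\}$ is a run of $X_i$. So $\{a,a+1\}$ and
$\{a+2,b\}$ are runs of $X_{i+1}$, and $X_{i+1}(a)\ne X_{i+1}(b)$.
\item If $b=a+2$, then again $X_{i+1}(a)\ne X_{i+1}(b)$.
\item If $b=a+1$, then $\{a,b\}$ is a run of exactly one of $X_i$ and
$X_{i+1}$.
\end{itemize}
Call $i$ \emph{exceptional} if $\{a,b\}$ is a run of $X_{i+1}$. If $i$ is
not exceptional, take $(u_i,v_i)=(a,b)$.

If $i$ is exceptional, then $X_i(a)\ne X_i(b)$, so $\eta_i=-\eta_{i-1}$.
Suppose first that $\eta_i=-1$. Then $j_{2i+1}=b+1$ by (a), and we take
$(u_i,v_i)=(b,b+1)$. Suppose next that $\eta_{i-1}=-1$. Then
$a=j_{2i-2}+1$ by (a). In this case $i\ne1$, since otherwise
$(a,b)=(1,2)$, whereas $X_1(1)=X_1(2)$. Thus $a-1\in\sigma$, and we take
$(u_i,v_i)=(a-1,a)$. In both cases $u_i$ and $v_i$ lie in adjacent runs of
$X_{i+1}$.

It remains to check that $v_i\le u_{i+1}$. This could fail only if
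$v_i=j_{2i+1}$ and $u_{i+1}=j_{2i}$. Then $i$ and $i+1$ are both
exceptional, and $j_{2i-1},\ldots,j_{2i+2}$ are four consecutive integers.
The first two form a run of $X_{i+1}$, hence so do the last two. But the
last two also form a run of $X_{i+2}$, which is impossible. This proves
\eqref{chain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flatthm}]
Apply Lemma~\ref{flat} with $c=n$ to the rows of Lemma~\ref{alternate}. By
Lemma~\ref{neighborly}, the polytope $P$ is simple, with $m$ facets and
$M^d_0(m)$ vertices. The image of $\varphi$ meets the normal cones of all
these vertices. They therefore remain distinct vertices under the
orthogonal projection onto an $(n+1)$-dimensional linear subspace
containing that image.
\end{proof}

The main theorem follows.

\begin{quote}
\textbf{Theorem~\ref{main}}~\emph{If $2\le d_i\le d$, $m_i>d_i$ and
$\sum_i\lfloor d_i/2\rfloor\le d-1$, then some $d_i$-polytopes in $\R^d$
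with $m_i$ facets have a sum with $\prod_iM^{d_i}_0(m_i)$ vertices.}
\end{quote}
\begin{proof}
Apply Lemma~\ref{assemble} to the polytopes of Theorem~\ref{flatthm}, with
$c_i=\lfloor d_i/2\rfloor$. The sum has at least the stated number of
vertices, and it cannot have more.
\end{proof}

\section{More summands and larger faces}

To treat more summands we must lower $c$. We do so by changing signs that
are irrelevant to the facets, or to most of them. In this section the
chosen rows are always the last $q=d-1-c$ rows, that is, $l_i=c+1+i$.

For upper bounds we use Theorem~1 of \cite{FW10}. It states that the
summands can be replaced by polytopes relatively in general position, with
the same $f$-vectors, without decreasing any face number of the sum. In
this position, the dimension of each proper face of the sum is the sum of
the dimensions of its summands.

\begin{proof}[Proof of Theorem~\ref{few}]
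The upper bound follows from the preceding paragraph and the Upper Bound
Theorem.

For the lower bound, let $m$ be one of the $m_i$, and put $c=2(m-d+k)$.
Start from \eqref{signs}, and replace $\varepsilon_{l,j}$ by $(-1)^j$
whenever $j\le l$. These entries never lie on the diagonal of a maximal
minor. So $S$ keeps its combinatorial type and remains neighborly.

Let $\sigma$ be a face of $S$ with at least $d-k$ vertices. It omits at
most $c/2$ columns. Put $\sigma'=\sigma\cup\{m+1,m+2,\ldots\}$. Let
$p_0=\min\sigma'$, and let $p_i$ be the first element of $\sigma'$ after
$p_{i-1}$ with the opposite parity. Each omitted column delays this
sequence by at most two. Hence
$$
p_i\le i+1+c=l_i\le d\qquad(1\le i\le q).
$$
Thus $p_0,\ldots,p_q\in\sigma$, and row $l_i$ has sign $(-1)^j$ in the
columns $j=p_{i-1},p_i$. So $\sigma$ alternates. Lemma~\ref{flat} gives
$\nu_{k'}(P,\varphi)\ge M^d_{k'}(m)$ for all $k'\le k$, and
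Lemma~\ref{assemble} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
By increasing $C$, we may assume that $d$ is large. Put
$c=\lfloor(d-1)/3\rfloor$, so that $c+1\ge d/3$ and $q\le2d/3$. Put
$\theta=1/30$. Start from \eqref{signs}, and replace $\varepsilon_{l,j}$ by
$(-1)^j$ whenever
\begin{equation}\label{zone}
j\le(l/d-\theta)m.
\end{equation}
By Lemmas~\ref{assemble} and~\ref{flat}, it suffices to find, for large
$m$, at least $(1-O(e^{-\gamma d}))M^d_0(m)$ alternating facets of the
resulting polytope $S$.

Choose positive integers $s_1<\cdots<s_n\le m-6$ with $s_{i+1}-s_i\ge4$.
Let $j_{2i-1}=s_i$, and let $j_{2i}$ be the first $j>s_i$ with
$X_i(j)=X_i(s_i)$. Thus $j_{2i}$ is $s_i+1$ or $s_i+3$. If $d$ is odd,
choose also a sign, and let $j_d$ be the last $j\le m$ at which $X_{n+1}$
has that sign. We call the resulting set $\{j_1<\cdots<j_d\}$
\emph{regular}. It satisfies (a) and (b) with all $\eta_i=1$. As
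$m\to\infty$, the number of regular sets is asymptotic to
$(d-2n+1)m^n/n!$, and so is $M^d_0(m)$.

Take a regular set uniformly at random. As $m\to\infty$, the numbers
$s_i/m$ converge in law to the order statistics of $n$ independent uniform
points of $[0,1]$. The parities of the $s_i$ converge to independent fair
bits. By Hoeffding's inequality and a union bound, for large $m$ the
following two statements hold for all $a=1,\ldots,n$, with probability
$1-O(e^{-\gamma d})$:
\begin{itemize}
\item[(i)] $|s_a/m-a/n|\le\theta/2$;
\item[(ii)] at least $a/2-\theta n$ indices $i<a$ satisfy
$s_i\equiv s_{i+1}\pmod2$.
\end{itemize}
We show that a regular set $\sigma$ with these properties is an alternating
facet.

By (i), and because $j_d\ge m-2$ for odd $d$, we have $j_l>(l/d-\theta)m$
for all $l$. The expressions \eqref{side} use row $l$ only in columns
$j\ge j_l$. They are therefore unchanged, and $\sigma$ is a facet.

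The numbers $j_{2i-1}$ and $j_{2i}$ have opposite parity. So do $j_{2i}$
and $j_{2i+1}$ when $s_i\equiv s_{i+1}\pmod2$. By (ii), the sequence
$j_1,\ldots,j_{2a}$ changes parity at least $3a/2-\theta n$ times. Let
$p_0=j_1$, and let $p_i$ be the term at which the $i$th change occurs. For
$1\le i\le q$, put $a=\lceil2(i+\theta n)/3\rceil$. Since $d$ is large,
$$
\frac an\le\frac{4i}{3d}+\theta\le\frac89+\theta<1.
$$
Thus $p_i$ exists and $p_i\le s_a+3$. For large $m$, (i) gives
$$
\frac{p_i}{m}\le\frac{4i}{3d}+2\theta\le\frac id+\frac29+2\theta
\le\frac id+\frac13-\theta\le\frac{l_i}{d}-\theta.
$$
The entries of row $l_i$ in columns $p_{i-1}$ and $p_i$ thus satisfy
\eqref{zone}, and they have opposite signs. Hence $\sigma$ alternates.
\end{proof}

\section{Order of magnitude}

We use the theorem of Amenta and Ziegler \cite{AZ}: for fixed $p\ge1$ and
large $m$, some $2p$-polytope with at most $m$ facets has a planar
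projection with $\Omega(m^p)$ vertices.

\begin{lem}\label{grid}
For $1\le c\le n$ and $m>d$, there are a $d$-polytope $P$ with at most $m$
facets and an affine map $\varphi:\R^c\to\R^d$ such that
$\nu_k(P,\varphi)=\Omega(m^n)$ for all $0\le k\le c$. The constant depends
only on $d$.
\end{lem}
\begin{proof}
For $m$ bounded in terms of $d$, take a simplex and a $c$-dimensional
affine subspace that meets the normal cone of a $c$-face transversally.
This gives a cell of every dimension from $0$ to $c$.

For large $m$, write $n=n_1+\cdots+n_c$ with positive integers $n_a$. Let
$R_a$ be a $2n_a$-polytope with at most $(m-2)/c$ facets that projects to a
polygon with $\Omega(m^{n_a})$ edges. One of two generic parallel lines on
opposite sides of the origin meets at least half of the rays of the normal
fan of this polygon. So the normal fan of $R_a$ divides some line at
$\Omega(m^{n_a})$ points. Let $P$ be the product of the $R_a$, and of a
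segment if $d$ is odd. Let $\varphi$ parametrize the product of the lines.
Its cells form a grid with $\Omega(m^n)$ cells of each dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
We begin with the upper bound. By semicontinuity, we may perturb the facets
to make the summands simple. We may then assume that they are relatively in
general position. They remain simple, since simplicity is equivalent to
$2f_1=df_0$.

Every nonempty proper face $G=\sum G_i$ of the sum lies in a facet
$F=\sum F_i$, with $G_i\subseteq F_i$. At most $s$ of the $F_i$ have
positive dimension. Let $I$ be a set of $s$ indices that includes theirs.
The faces $F_i$ with $i\in I$ determine the normal of $F$ up to sign. Hence
the pairs $G_i\subseteq F_i$ with $i\in I$ leave at most two choices for
$G$. A simple $d$-polytope $P_i$ has at most $3^df_0(P_i)=O(m_i^n)$ such
pairs. This proves the upper bound.

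For the lower bound, suppose first that $r\le d-1$. Since
$r\le d-1\le rn$, we can write $d-1=c_1+\cdots+c_r$ with $1\le c_i\le n$.
Lemmas~\ref{grid} and~\ref{assemble} give the claim.

If $r\ge d$, use Lemma~\ref{grid} with $c=1$, and put
$N_i=\nu_1(P_i,\varphi_i)$. Repeat the proof of Lemma~\ref{assemble} with
$$
L_i(1,y)=\varphi_i(\langle w_i,y\rangle+\beta_i),
$$
where $w_i\in\R^{d-1}$ and $\beta_i\in\R$ are generic. The normal fan of
the sum induces a simple hyperplane arrangement in $\R^{d-1}$, made of $r$
families of $N_i$ parallel hyperplanes. It has
$\sum_{|I|=d-1}\prod_{i\in I}N_i$ vertices. In a fixed generic direction,
each vertex is the lowest point of the closure of a cell of each dimension.
So there are at least as many cells of each dimension. Finally, perturb the
$L_i$ to be invertible.
\end{proof}

\section{Dimension four}

Let $P$ be a simple $4$-polytope with the origin in its interior, and let
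$a_1,\ldots,a_m$ be the vertices of its polar $P^*$. Let $Z(P)$ be the set
of unit vectors $\xi$ such that $\langle\cdot,\xi\rangle$ takes both a
positive and a negative value on every facet of $P^*$. This set is open in
the sphere $S^3$ and is symmetric under $\xi\mapsto-\xi$.

\begin{lem}\label{nopath}
Suppose that $P^*$ is neighborly, that $m\ge9$, and that no two facets of
$P$ are parallel. Then no path in $Z(P)$ joins a point to its antipode.
\end{lem}
\begin{proof}
A \emph{cut} is an assignment of nonzero signs
$\operatorname{sign}\langle a_j,\xi\rangle$ to the vertices of $P^*$, with
$\xi\in Z(P)$. Its \emph{excess} $\delta$ is the number of positive
vertices minus the number of negative ones. A facet is \emph{balanced} if
it has two vertices of each sign. We begin with two counts.

The section $P^*\cap\xi^\perp$ is a $3$-polytope. It has $(m^2-\delta^2)/4$
vertices, since the graph of $P^*$ is complete. It has $m(m-3)/2$ facets,
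one for each facet of $P^*$. Balanced facets give quadrilaterals, and the
others give triangles. By Euler's formula, the number of balanced facets is
\begin{equation}\label{balanced}
(3m-\delta^2-8)/2.
\end{equation}

Next, suppose that two cuts differ only at the vertex $v$. Then the link of
$v$, which contains all other vertices, has no triangle of constant sign.
Its signs are induced by a functional that vanishes at $v$. The projection
of the link along $v$ spans the face fan of a $3$-polytope, so the vertices
of each sign induce a connected graph in the link. Both graphs are trees.
Indeed, a cycle in one would have the other on a single side, and the
triangles on the remaining side would have constant sign. Write $T_v$ for
the tree on the negative vertices. Each of its edges lies in two triangles
of the link, both with a positive third vertex. So in the cut where $v$ is
positive, $v$ lies in exactly two balanced facets for each edge of $T_v$,
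and in no others.

Now assume that there is a path as in the statement. Perturbing it, we get
cuts $\chi_0,\ldots,\chi_L=-\chi_0$ such that consecutive ones differ at
exactly one vertex. Choose such a sequence with $L$ minimal, and extend it
by $\chi_{s+L}=-\chi_s$. Any three consecutive steps change three different
vertices, since otherwise two steps could be saved. The excess is periodic
and changes by $\pm2$ at each step.

Let $\chi_s$ be a local maximum of the excess. Let $v$ and $w$ be the
vertices changed just before and just after it. Both are positive in
$\chi_s$. The trees $T_v$ and $T_w$ each have $g=(m-\delta-2)/2$ edges.
Each of $v,w$ lies in $2g$ balanced facets, and at most $g$ balanced facets
contain both. Thus \eqref{balanced} is at least $3g$, which means
$$
(\delta-1)(\delta-2)\le0.
$$
Hence $\delta\in\{1,2\}$, and equality holds throughout. It follows that
\begin{itemize}
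\item[($*$)] every balanced facet of $\chi_s$ contains $v$ or $w$,
\end{itemize}
and that every edge of $T_v$ lies in the link of the edge $vw$. This link
is a cycle, so $T_v$ has maximum degree at most two. By symmetry, every
local minimum has excess $-1$ or $-2$ and satisfies the analogue of ($*$).

For each edge $xy$ of $T_v$, there is a balanced facet
$F_{xy}=\{v,z,x,y\}$ of $\chi_s$ with $z\ne w$. We follow these facets to
the next local minimum. Let $u$ be the vertex changed just after that
minimum. It is negative there.

If $\delta=1$, the minimum is $\chi_{s+1}$. Each $F_{xy}$ is still balanced
and avoids $w$. By ($*$) at the minimum, it contains $u$. So
$u\in\{x,y\}$.

If $\delta=2$, the minimum is $\chi_{s+2}$. It is reached by making $w$ and
then another vertex $w'\ne v$ negative. We claim that $w'\notin F_{xy}$.
Otherwise $F_{xy}=\{v,w',x,y\}$. The other facet through the triangle
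$w'xy$ is $\{z',w',x,y\}$ with $z'\ne v$. Since the link of $w'$ has no
triangle of constant sign in $\chi_{s+1}$, the vertex $z'$ is positive
there. This facet is therefore balanced in $\chi_s$ and avoids $v$ and $w$,
contrary to ($*$). So $F_{xy}$ is still balanced in $\chi_{s+2}$ and avoids
$w'$. Again $u\in\{x,y\}$.

In both cases every edge of $T_v$ contains $u$. Hence $g\le2$ and
$m=2g+\delta+2\le8$, a contradiction.
\end{proof}

Like the obstruction in \cite{Sanyal}, our last step rests on the
Borsuk--Ulam theorem.

\begin{quote}
\textbf{Theorem~\ref{four}}~\emph{If $m_1,m_2\ge9$, then
$M^4_0(m_1,m_2)<M^4_0(m_1)M^4_0(m_2)$.}
\end{quote}
\begin{proof}
Suppose that $P_1+P_2$ attains the product bound. By the equality case of
the Upper Bound Theorem, $P_i$ is simple and $P_i^*$ is neighborly with
$m_i$ vertices. The normal cone of each vertex of $P_1$ meets that of each
vertex of $P_2$. These properties survive a small perturbation of the
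facets, so we may assume that Lemma~\ref{nopath} applies to both summands.

Let $Y\subseteq S^3$ be the closed set of those $\xi$ for which
$\langle\cdot,\xi\rangle$ is nonnegative on some facet of $P_1^*$. Then
$S^3=Z(P_1)\cup Y\cup(-Y)$. If $\xi\in Y$, then $\langle\cdot,\xi\rangle$
is positive on the normal cone of some vertex of $P_1$. It thus takes a
positive value on the normal cone of every vertex of $P_2$, and hence on
every facet of $P_2^*$. Therefore
$$
Y\cap(-Y)\subseteq Z(P_2).
$$
The compact set $Y\setminus Z(P_2)$ is thus disjoint from its antipodal
image, and so is a small open neighborhood $U_3$ of it. By
Lemma~\ref{nopath}, the components of $Z(P_i)$ come in antipodal pairs. Let
$U_i$ be the union of one component from each pair, for $i=1,2$.

The six open sets $\pm U_i$ cover $S^3$, and $U_i\cap(-U_i)=\emptyset$. The
three functions
$$
\operatorname{dist}(\xi,S^3\setminus U_i)
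-\operatorname{dist}(-\xi,S^3\setminus U_i)
$$
then define a continuous odd map $S^3\to\R^3$ without a zero. This
contradicts the Borsuk--Ulam theorem.
\end{proof}

Lemma~\ref{nopath} also applies to the shadow problem of \cite{AZ}. Pfeifle
\cite{Pfeifle} constructed $4$-polytopes with $m$ facets and a monotone
path through $M^4_0(m)$ vertices. Shadows cannot reach this number.

\begin{cor}
For $m\ge9$, every planar projection of a $4$-polytope with $m$ facets has
fewer than $m(m-3)/2$ vertices.
\end{cor}
\begin{proof}
Otherwise the polytope $P$ is simple, $P^*$ is neighborly, and some
$2$-dimensional linear subspace $H$ meets the normal cone of every vertex.
After a small perturbation, no two facets are parallel. Every unit vector
of $H^\perp$ lies in $Z(P)$, because it is orthogonal to a point of each of
these open cones. This circle contradicts Lemma~\ref{nopath}.
\end{proof}

\end{document}
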